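\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\chat}{\widehat{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FR}{\mathrm{ind_{FR}}}
\newcommand{\EH}{\mathrm{ind_{EH}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\title[Local maximizers of higher capacity ratios]{Local maximizers of higher capacity ratios:\\ a short proof}
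\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baracco, Bernardi, Lange, and Mazzucchelli showed that a 4-dimensional smooth star-shaped domain is a $C^3$-local maximizer of the $k$-th Ekeland-Hofer capacity ratio exactly when it is symplectomorphic to one of certain rational ellipsoids. We give a short proof of their theorem. The maximality of the ellipsoids comes from an integration by parts and a concavity argument, with no Clarke duality, Morse theory, surfaces of section, or normal forms. This part of the proof works in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{The local Viterbo conjecture}
Viterbo \cite{Vit00} asked whether the round ball has the largest symplectic capacity among the convex bodies of a given volume in $(\C^n,\omega)$. Haim-Kislev and Ostrover \cite{HKO24} showed that the answer is negative. Near the ball, however, the answer is positive. After the infinitesimal results of \'Alvarez Paiva and Balacheff \cite{APB14}, this was proved in the $C^3$ topology by Abbondandolo, Bramham, Hryniewicz, and Salom\~ao \cite{ABHS18} for the first Ekeland-Hofer capacity in dimension 4, and by Abbondandolo and Benedetti \cite{AB23} in general. Abbondandolo, Benedetti, and Edtmair \cite{ABE25} later reached the $C^2$ topology. The present paper is about the corresponding statement for the higher Ekeland-Hofer capacities, in which rational ellipsoids take the place of the ball.

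\subsection{Main result}
A \emph{smooth star-shaped domain} is a compact neighborhood $B\subset\C^n$ of the origin whose boundary is smooth and transverse to the radial vector field. The $C^3$ topology on such domains is the one of their boundaries. We write $c_k$ for the $k$-th Ekeland-Hofer capacity \cite{EH89,EH90}, and set
\[
\vol(B)=\int_B\omega^n,\qquad \chat_k(B)=\frac{c_k(B)}{\vol(B)^{1/n}}.
\]
The ellipsoid $E=E(a_1,\dots,a_n)=\{\sum_j\pi|z_j|^2/a_j\leq1\}$ has volume $a_1\cdots a_n$. Its capacity $c_k(E)$ is the $k$-th smallest of the numbers $la_j$, with $l\geq1$ an integer and $1\leq j\leq n$, counted with repetitions. The ellipsoid is \emph{rational} if the $a_j$'s have a common multiple. For each common multiple $\tau$, take the smallest $k$ with $c_k(E)=\tau$, and let $K(E)$ be the set of the integers so obtained. If $\tau=r_1a_1=\dots=r_na_n$, exactly $\sum_j(r_j-1)$ of the numbers $la_j$ are smaller than $\tau$. Hence
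\begin{equation}\label{e:K}
K(E)=\big\{r_1+\dots+r_n-n+1\ \big|\ r_j\in\Z_{\geq1},\ r_1a_1=\dots=r_na_n\big\}.
\end{equation}
Our aim is a new proof of the main theorem of \cite{BBLM26}. Two domains are called symplectomorphic if some diffeomorphism between them preserves $\omega$.

\begin{MainThm}[Baracco, Bernardi, Lange, Mazzucchelli]\label{mt:A}
Let $k\geq1$. A smooth star-shaped domain in $\C^2$ is a local maximizer of $\chat_k$ in the $C^3$ topology if and only if it is symplectomorphic to a rational ellipsoid $E$ such that $k\in K(E)$.
\end{MainThm}

The hard implication is the maximality of the ellipsoids. We prove it with no restriction on the dimension.

\begin{MainThm}\label{mt:B}
Let $E\subset\C^n$ be a rational ellipsoid, with $n\geq2$, and let $k\in K(E)$. Every smooth star-shaped domain $B$ sufficiently $C^3$-close to $E$ satisfies $\chat_k(B)\leq\chat_k(E)$.
\end{MainThm}

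For $n\geq3$ and $E$ not a ball, we have not found Theorem~\ref{mt:B} in the literature.

\subsection{Outline of the proof of Theorem~\ref{mt:A}}
In \cite{BBLM26}, the maximality of the ellipsoids is reached through three inequalities. The capacities are bounded by the spectral invariants of the Clarke action functional, by means of a nonlinear linking theorem. These invariants are bounded by periods of closed Reeb orbits, by means of equivariant Morse theory and the results of \cite{GGM21,MR23} on Besse convex bodies. The periods are bounded in terms of the volume by the systolic inequality of Abbondandolo, Lange, and Mazzucchelli \cite{ALM22}, which rests on global surfaces of section and a fixed point theorem. We use none of these three steps.

Rescale so that $c_k(E)=1$ and $\vol(B)=\vol(E)$, and let $\phi^t$ be the Reeb flow of $\partial B$, extended homogeneously. Theorem~\ref{mt:B} follows from two facts.

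The first is that $\partial B$ has a closed Reeb orbit of period $T\leq1$ close to $1$ (Proposition~\ref{p:orbit}). We show that $\vol(E)-\vol(B)$ is the integral of the explicit function $\omega(z,\phi^1(z))$ against a positive density. This function is therefore non-negative somewhere. Hence the maximum of $\omega(z,\phi^T(z))$ vanishes for some $T\leq1$, and a maximum point is a fixed point of $\phi^T$. The plan of expressing the volume through a function whose critical points are closed orbits comes from \cite{ABHS18,AB23}. The closest precedent is the volume formula of \cite{AB23}, which is obtained by integration by parts from a normal form. We replace the normal form by an explicit average of the flow, of the kind that Bochner \cite{Boc45} used to linearize group actions. Detecting closed orbits by zero critical values of homogeneous generating functions is an idea of Givental \cite{Giv90}.

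The second fact is that any such period satisfies $c_k(B)\leq T$ (Proposition~\ref{p:capacity}). The action functional is concave along a linear space of loops containing $k-1$ positive Fourier modes, and the closed orbit supplies the one missing direction. For $k=1$ this is the classical test set for convex bodies, see \cite[Sect.~6.5]{Sik90}. We estimate its index by subadditivity and a Gysin sequence argument, as in \cite[Lemma~2.1]{GGM21}. The only linking result needed is Ekeland and Hofer's computation for linear subspaces.

For the converse implication in Theorem~\ref{mt:A} we keep the strategy of \cite{BBLM26}, which goes back to \cite{APB14} and \cite[Prop.~4.3]{ABHS18}. As there, it relies on the classification of periodic Reeb flows on $S^3$ and on a theorem of Gromov and McDuff.

\subsection{Organization of the paper}
Section~\ref{s:orbits} produces the closed Reeb orbit, using only calculus. In Section~\ref{s:EH} we bound the capacity by its period, and then prove Theorems~\ref{mt:B} and~\ref{mt:A}.

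\section{Closed Reeb orbits near a rational ellipsoid}\label{s:orbits}

\subsection{Smooth star-shaped domains}
We set $\C^n_*=\C^n\setminus\{0\}$. Our conventions are $\omega(\xi,\eta)=\langle i\xi,\eta\rangle$ and $\lambda_z(\xi)=\frac12\omega(z,\xi)$, so that $d\lambda=\omega$. A smooth star-shaped domain has the form $B=\{h\leq1\}$ for a unique positively 2-homogeneous function $h$, which we call its Hamiltonian. It is smooth and positive on $\C^n_*$, and its gradient is Lipschitz on $\C^n$. We shall use the following elementary properties.

\begin{itemize}
\setlength\itemsep{5pt}
\item \textbf{(Flow)} The vector field $X=i\nabla h$ satisfies $\iota_X\omega=-dh$ and $\lambda(X)=h$. Its flow $\phi^t=\phi_h^t$ on $\C^n_*$ preserves $h$ and $\lambda$, commutes with dilations, and restricts to the Reeb flow of $\lambda|_{\partial B}$. The \emph{action spectrum} $\sigma(\partial B)$ is the set of those $t>0$ such that $\phi^t$ has a fixed point.

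\item \textbf{(Contact form)} The form $\alpha=\lambda/h$ is the pull-back of $\lambda|_{\partial B}$ by the radial projection $\C^n_*\to\partial B$. It satisfies $\alpha(X)=1$ and $\iota_Xd\alpha=0$, and both $\alpha$ and $d\alpha$ annihilate the radial vector field. The form $\alpha\wedge d\alpha^{n-1}$ is closed, and its integral over the boundary of any smooth star-shaped domain is $\vol(B)$.
\end{itemize}

For the rest of this section we fix integers $r_1,\dots,r_n\geq1$, and set
\[
E=E(1/r_1,\dots,1/r_n),\qquad Y=\partial E,\qquad \mu=(\lambda\wedge\omega^{n-1})|_Y .
\]
The Hamiltonian of $E$ is $h_0(z)=\pi\sum_jr_j|z_j|^2$. We denote by $X_0$ and $\alpha_0$ the associated vector field and 1-form. The flow of $X_0$ is the linear one
\[
U^tz=(e^{2\pi ir_1t}z_1,\dots,e^{2\pi ir_nt}z_n),\qquad U^1=I.
\]
The notation $B\to E$ refers to the $C^3$ topology. It means that $h\to h_0$ in $C^3_{\mathrm{loc}}(\C^n_*)$, and it implies that $\phi^t\to U^t$ in $C^2_{\mathrm{loc}}(\C^n_*)$, uniformly in $t\in[0,1]$.

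\subsection{A volume formula}
Consider the 2-homogeneous functions
\[
F_t:\C^n_*\to\R,\qquad F_t(z)=\omega(z,\phi^t(z)).
\]
Since $\phi^t$ preserves $\lambda$, we have $\omega(\phi^t(z),d\phi^t(z)\xi)=\omega(z,\xi)$. Therefore
\begin{equation}\label{e:dF}
\begin{split}
dF_t(z)\xi&=\omega(\xi,\phi^t(z))+\omega(z,d\phi^t(z)\xi)\\
&=\omega\big((I+d\phi^t(z))\xi,\ \phi^t(z)-z\big).
\end{split}
\end{equation}

\begin{Lemma}\label{l:volume}
If $B$ is sufficiently $C^3$-close to $E$, there is a positive continuous function $\rho$ on $Y$ such that
\[
\vol(E)-\vol(B)=\int_YF_1\,\rho\,\mu .
\]
\end{Lemma}

\begin{proof}
We first write the difference of the volumes as an integral that is linear in the displacement $w(z):=\phi^1(z)-z$. Consider the 1-homogeneous map
\[
v(z):=\int_0^1U^{-t}\phi^t(z)\,dt .
\]
As $B\to E$, we have $v\to\id$ in $C^2_{\mathrm{loc}}$. We may thus assume that $v$ maps $\C^n_*$ into itself and is homotopic there to the identity. Differentiating the identity $v(\phi^s(z))=U^s\int_s^{1+s}U^{-t}\phi^t(z)\,dt$ at $s=0$, we find
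\begin{equation}\label{e:average}
dv(z)X(z)=X_0(v(z))+w(z).
\end{equation}
Set $\beta:=v^*\alpha_0$ and $\theta:=\beta-\alpha$. Since $\alpha_0(X_0)=\alpha(X)=1$ and $\iota_{X_0}d\alpha_0=0$, Equation~\eqref{e:average} gives
\begin{equation}\label{e:contractions}
\theta(X)=(\alpha_0)_v(w),\qquad \iota_Xd\beta=(d\alpha_0)_v(w,dv\,\cdot).
\end{equation}
By homotopy invariance, $\int_Y\beta\wedge d\beta^{n-1}=\vol(E)$. Stokes' theorem then yields
\[
\vol(E)-\vol(B)=\int_Y\theta\wedge\Omega,\qquad\text{where }\ \Omega:=\sum_{j=0}^{n-1}d\alpha^{n-1-j}\wedge d\beta^j .
\]
The $2n$-form $\alpha\wedge\theta\wedge\Omega$ on $\C^n_*$ annihilates the radial vector field, and so it is zero. Contracting it with $X$, and using $\iota_Xd\alpha=0$, we obtain
\[
\theta\wedge\Omega=\theta(X)\,\alpha\wedge\Omega-\alpha\wedge\theta\wedge\iota_Xd\beta\wedge\Omega',
\]
where $\Omega':=\sum_{j=1}^{n-1}j\,d\alpha^{n-1-j}\wedge d\beta^{j-1}$. (For $n=2$, simply $\Omega=d\alpha+d\beta$ and $\Omega'=1$.) By \eqref{e:contractions}, the right-hand side is linear in $w$. To record this, define $Z:Y\to\C^n$ by requiring that, for all $\xi\in\C^n$,
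\begin{equation}\label{e:Z}
\omega(Z,\xi)\,\mu=\Big((\alpha_0)_v(\xi)\,\alpha\wedge\Omega-\alpha\wedge\theta\wedge(d\alpha_0)_v(\xi,dv\,\cdot)\wedge\Omega'\Big)\Big|_Y .
\end{equation}
We have shown that
\[
\vol(E)-\vol(B)=\int_Y\omega(Z,w)\,\mu .
\]

Next, we integrate by parts. Since $d\beta=v^*d\alpha_0$, the vector $Z(z)$ is a smooth function of $z$ and of the 1-jets of $h$ and $v$ at $z$. For $B=E$ we have $v=\id$, $\theta=0$, and $\Omega=n\,d\alpha_0^{n-1}$. The right-hand side of \eqref{e:Z} is then $n\lambda(\xi)\mu$, which means that $Z(z)=\frac n2z$. Consequently, as $B\to E$, we have $Z\to\frac n2z$ and $d\phi^1\to I$ in $C^1(Y)$, and
\[
V:=(I+d\phi^1)^{-1}Z\longrightarrow\tfrac n4z\qquad\text{in }C^1(Y).
\]
Decompose $V(z)=b(z)z+V'(z)$, with $V'$ tangent to $Y$. Then $b\to\frac n4$ and $V'\to0$ in $C^1(Y)$. By \eqref{e:dF} and the homogeneity of $F_1$,
\[
\omega(Z,w)=dF_1(V)=2bF_1+dF_1(V').
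\]
The divergence theorem on $(Y,\mu)$ gives the desired formula with $\rho:=2b-\dv_\mu V'$. As $B\to E$, this function converges uniformly to $n/2$.
\end{proof}

\subsection{A short closed orbit}
We set $\delta:=1/(4\max_jr_j)$.

\begin{Prop}\label{p:orbit}
If $B$ is sufficiently $C^3$-close to $E$ and $\vol(B)=\vol(E)$, then $\sigma(\partial B)$ intersects $(1-\delta,1]$.
\end{Prop}

\begin{proof}
The linear map $I+U^t$ is invertible for all $t\in[1-\delta,1]$, and
\[
\omega(z,U^{1-\delta}z)=-\sum_j\sin(2\pi r_j\delta)\,|z_j|^2<0,\qquad\forall z\in Y.
\]
Hence, if $B$ is close enough to $E$, the maps $I+d\phi^t(z)$ are invertible for all $(t,z)\in[1-\delta,1]\times Y$, and $\max_YF_{1-\delta}<0$. On the other hand, $\max_YF_1\geq0$ by Lemma~\ref{l:volume}. By continuity, $\max_YF_T=0$ for some $T\in(1-\delta,1]$. Let $z\in Y$ be a point where $F_T(z)=0$. By homogeneity, $z$ maximizes $F_T$ on the whole of $\C^n_*$. Thus $dF_T(z)=0$, and \eqref{e:dF} forces $\phi^T(z)=z$.
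\end{proof}

\section{The Ekeland-Hofer capacities}\label{s:EH}

\subsection{Definition of the capacities}
Let $S^1=\R/\Z$. For an $S^1$-space $R$, let $e\in H^2_{S^1}(R;\Q)$ be the Euler class of the circle bundle $R\times ES^1\to R\times_{S^1}ES^1$. The \emph{Fadell-Rabinowitz index} \cite{FR78} is
\[
\FR(R)=\inf\{m\geq0\ |\ e^m=0\}.
\]
We need three standard properties.
\begin{itemize}
\setlength\itemsep{5pt}
\item \textbf{(Monotonicity)} $\FR(R)\leq\FR(R')$ if there is a continuous equivariant map $R\to R'$.
\item \textbf{(Subadditivity)} $\FR(\UU\cup\UU')\leq\FR(\UU)+\FR(\UU')$ for invariant open sets $\UU,\UU'$.
\item \textbf{(Spheres)} The unit sphere of $\C^d$, with a linear action of non-zero weights, has index $d$.
\end{itemize}

The circle acts by time shifts on the Hilbert space $\EE=W^{1/2,2}(S^1,\C^n)$. We denote by $\zeta_{l,j}$ the coefficient of $e^{2\pi ilt}$ in the $j$-th component of $\zeta\in\EE$. The sign of $l$ determines a splitting $\EE=\EE_-\oplus\EE_0\oplus\EE_+$. The symplectic action $\zeta\mapsto\int_{S^1}\zeta^*\lambda$ of smooth loops extends to the quadratic form
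\[
\A:\EE\to\R,\qquad\A(\zeta)=\pi\sum_{l,j}l\,|\zeta_{l,j}|^2 .
\]
Let $S_+$ be the unit sphere of $\EE_+$. Let $\DD$ be the group of the equivariant homeomorphisms of $\EE$ of the form
\[
\Theta(\zeta)=e^{\theta_-(\zeta)}\zeta_-+\zeta_0+e^{\theta_+(\zeta)}\zeta_++\mathcal K(\zeta).
\]
Here $\theta_\pm$ are continuous, invariant, and bounded on bounded sets, $\mathcal K$ is continuous, equivariant, and compact, and all three vanish on $\{\A\leq0\}$ and outside some ball. For an invariant set $\VV\subset\EE$, the \emph{Ekeland-Hofer index} $\EH(\VV)$ is the infimum of $\FR(\UU)$ over all $\Theta\in\DD$ and all invariant open sets $\UU\supset\VV\cap\Theta(S_+)$.

A smooth function $H:\C^n\to[0,\infty)$ is \emph{admissible} for a compact set $B$ if it vanishes near $B$ and, outside a compact set, equals $\kappa|z|^2$ for some $\kappa\in(\pi,\infty)\setminus\pi\Z$. The capacity is defined by
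\[
c_k(B)=\inf_{H,\VV}\ \sup_{\zeta\in\VV}\Big(\A(\zeta)-\int_{S^1}H(\zeta)\,dt\Big),
\]
where $H$ is admissible for $B$ and $\VV\subset\EE$ is invariant with $\EH(\VV)\geq k$. Besides the values on ellipsoids recalled in Section~\ref{s:intro}, we use the following results of Ekeland and Hofer \cite{EH90}.
\begin{itemize}
\setlength\itemsep{5pt}
\item \textbf{(Capacity axioms)} $c_k$ is monotone under inclusions, invariant under symplectomorphisms of $\C^n$, and satisfies $c_k(sB)=s^2c_k(B)$.
\item \textbf{(Linear subspaces)} $\EH(\EE_-\oplus\EE_0\oplus P)=\dim_\C P$ for each finite dimensional invariant subspace $P\subset\EE_+$ \cite[Prop.~1]{EH90}.
\item \textbf{(Spectrality)} $c_k(B)\in\sigma(\partial B)$ for each smooth star-shaped domain $B$ \cite[Prop.~2]{EH90}.
\end{itemize}

\subsection{Capacities vs periods}
Given integers $r_1,\dots,r_n\geq1$, we set
\[
k:=r_1+\dots+r_n-n+1,\qquad q(z):=\pi\sum_j(r_j-1)|z_j|^2 .
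\]

\begin{Prop}\label{p:capacity}
Let $B$ be a smooth star-shaped domain with Hamiltonian $h$, and let $T\in\sigma(\partial B)$. If $f:=Th-q$ has positive definite Hessian on $\C^n_*$, then $c_k(B)\leq T$.
\end{Prop}

\begin{proof}
The function $f$ is $C^1$ and 2-homogeneous, so the assumption makes it convex on $\C^n$ and positive on $\C^n_*$. In particular, $h$ is convex. The functional $p(\zeta):=(\int_{S^1}h(\zeta)\,dt)^{1/2}$ is therefore subadditive, and it lies between two positive multiples of the $L^2$ norm. Consider the invariant subspace
\[
N:=\{\zeta\in\EE\ |\ \zeta_{l,j}=0\text{ whenever }l\geq r_j\}.
\]
It is the sum of $\EE_-\oplus\EE_0$ and of a subspace of $\EE_+$ of complex dimension $k-1$.

\emph{Step 1: concavity.} We have
\[
G(\zeta):=\A(\zeta)-Tp(\zeta)^2=\pi\sum_{l,j}(l-r_j+1)|\zeta_{l,j}|^2-\int_{S^1}f(\zeta)\,dt .
\]
The quadratic form on the right-hand side is non-positive on $N$. Hence $G$ is negative on $N\setminus\{0\}$ and concave on every translate of $N$. Let $z$ be a fixed point of $\phi^T$. The loop $\gamma(t):=\phi^{Tt}(z)$ solves $\dot\gamma=TX(\gamma)$, and so it is a critical point of $G$. Moreover $G(\gamma)=0$, because $\lambda(X)=h$. It follows that $\gamma\notin N$, and that
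\begin{equation}\label{e:concavity}
\A\leq Tp^2\quad\text{on }\gamma+N .
\end{equation}

\emph{Step 2: truncation.} Fix $T'>T$. For an integer $L\geq\max_jr_j$, let
\[
W:=\{\zeta\in\EE\ |\ \zeta_{l,j}=0\text{ unless }r_j\leq l\leq L\},
\]
and let $\Pi:\EE\to W$ be the orthogonal projection. Set $u:=\Pi\gamma$, and let $y$ be the part of $\gamma$ made of the modes $l>L$, so that $\gamma\in u+y+N$. As $L\to\infty$, the norm $\|y\|_{L^2}$ tends to zero, while $\|u\|_{L^2}$ has a positive limit since $\gamma\notin N$. Every $\zeta\in u+N$ satisfies $\|\zeta\|_{L^2}\geq\|u\|_{L^2}$. Thus $p(y)/p(\zeta)\to0$ uniformly in such $\zeta$. By \eqref{e:concavity}, we can fix $L$ so large that $u\neq0$ and
\[
\A(\zeta)\leq\A(\zeta+y)\leq T\big(p(\zeta)+p(y)\big)^2\leq T'p(\zeta)^2,\qquad\forall\zeta\in u+N .
\]
Let $\CC:=\{s\,u(t+\cdot)\ |\ s\geq0,\ t\in S^1\}$, which is a closed invariant cone in $W$. By invariance and homogeneity, and since $G\leq0$ on $N$,
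\begin{equation}\label{e:cone}
\A\leq T'p^2\quad\text{on }N+\CC .
\end{equation}

\emph{Step 3: the index of $N+\CC$.} Let $d:=\dim_\C W$, let $S$ be the unit sphere of $W$, and set $R:=S\setminus\CC$. This is a proper open subset of a $(2d-1)$-sphere, so $H^{2d-1}(R;\Q)=0$. The Gysin sequence
\[
H^{2d-1}(R;\Q)\longrightarrow H^{2d-2}_{S^1}(R;\Q)\xrightarrow{\ \smile e\ }H^{2d}_{S^1}(R;\Q)
\]
shows that the second arrow is injective. The class $e^d$ vanishes on $S$, hence on $R$, and so $e^{d-1}$ vanishes on $R$. The open set $\UU':=\Pi^{-1}(W\setminus\CC)$ maps equivariantly to $R$, and therefore $\FR(\UU')\leq d-1$.

Now let $\Theta\in\DD$, and let $\UU$ be an invariant open set containing $(N+\CC)\cap\Theta(S_+)$. Then $\UU\cup\UU'$ contains $(N\oplus W)\cap\Theta(S_+)$. By the formula for linear subspaces and subadditivity,
\[
k-1+d=\EH(N\oplus W)\leq\FR(\UU\cup\UU')\leq\FR(\UU)+d-1 .
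\]
This proves that $\EH(N+\CC)\geq k$.

\emph{Step 4: conclusion.} Fix $c>T'$. Let $\chi:\C^n\to[0,1]$ be a smooth function that vanishes near $B$ and equals $1$ on $\{h\geq c/T'\}$. For large $\kappa\notin\pi\Z$, the function $H:=\kappa\chi|z|^2$ is admissible and satisfies $H\geq T'h-c$. By \eqref{e:cone}, we have $\A(\zeta)-\int_{S^1}H(\zeta)\,dt\leq c$ for all $\zeta\in N+\CC$. Step~3 gives $c_k(B)\leq c$, and $c>T'>T$ were arbitrary.
\end{proof}

\subsection{Local maximizers of the capacity ratio}

\begin{proof}[Proof of Theorem~\ref{mt:B}]
The ratio $\chat_k$ is invariant under dilations. By \eqref{e:K}, we may therefore assume that $E=E(1/r_1,\dots,1/r_n)$, with $k=r_1+\dots+r_n-n+1$ and $c_k(E)=1$. We may also assume that $\vol(B)=\vol(E)$, since the dilation needed for this tends to the identity as $B\to E$. Proposition~\ref{p:orbit} provides a period $T\in\sigma(\partial B)\cap(1-\delta,1]$. We have
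\[
Th_0(z)-q(z)=\pi\sum_j\big(1-(1-T)r_j\big)|z_j|^2\geq\tfrac34\pi|z|^2 .
\]
As $B\to E$, the Hessian of $h$, which is 0-homogeneous, converges to that of $h_0$ uniformly on $\C^n_*$. So Proposition~\ref{p:capacity} applies, and $c_k(B)\leq T\leq1=c_k(E)$.
\end{proof}

The converse implication in Theorem~\ref{mt:A} needs two lemmas. Both appear in \cite{BBLM26}, and we include their proofs.

\begin{Lemma}\label{l:periodic}
If a smooth star-shaped domain $B$ is a local maximizer of $\chat_k$, then $\phi_h^{c}=\id$ for $c=c_k(B)$.
\end{Lemma}

\begin{proof}
Suppose not. Then there are a compact set $D\subset\partial B$ with non-empty interior and a compact interval $J$ centered at $c$ such that $\phi_h^t(z)\neq z$ for all $(t,z)\in J\times D$. Let $g\geq0$ be a non-zero, smooth, 2-homogeneous function on $\C^n_*$ supported in the cone over $D$. Set $h_s:=h+sg$ and $B_s:=\{h_s\leq1\}$. By compactness, for small $s\geq0$ no map $\phi_{h_s}^t$ with $t\in J$ has a fixed point in that cone. The closed orbits of $h_s$ with period in $J$ thus avoid the cone, and they are closed orbits of $h$. In other words, $\sigma(\partial B_s)\cap J\subset\sigma(\partial B)$.

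The function $s\mapsto c_k(B_s)$ is continuous by the capacity axioms. By spectrality, for small $s$ it takes values in $\sigma(\partial B)$, which has empty interior \cite[Prop.~7.4]{Sik90}. So it is constant for small $s$. As $\vol(B_s)<\vol(B)$ for $s>0$, this contradicts the maximality of $B$.
\end{proof}

The second lemma is the only place where the dimension matters. It follows from two known theorems.
\begin{itemize}
\setlength\itemsep{5pt}
\item \textbf{(Besse 3-spheres)} If all Reeb orbits of a contact form on $S^3$ are closed, the form is the pull-back of $\lambda|_{\partial E}$ by a diffeomorphism $S^3\to\partial E$, for some ellipsoid $E\subset\C^2$. See \cite[Theorem~1.1]{MR23}, where this is deduced from \cite{GL18,CGM20}.
\item \textbf{(Gromov-McDuff)} Let $Q,Q'\subset\C^2$ be compact, with $Q$ star-shaped, and let $\psi:\C^2\setminus Q\to\C^2\setminus Q'$ be a symplectomorphism. For each open neighborhood $O$ of $Q'$, some symplectomorphism of $\C^2$ agrees with $\psi^{-1}$ outside $O$. This is a special case of \cite[Theorem~9.4.2]{MS12}.
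\end{itemize}

\begin{Lemma}\label{l:ellipsoid}
Let $B\subset\C^2$ be a smooth star-shaped domain such that $\phi_h^c=\id$ for some $c>0$. Then some symplectomorphism of $\C^2$ maps $B$ onto an ellipsoid.
\end{Lemma}

\begin{proof}
The first theorem gives an ellipsoid $E$ and a diffeomorphism $\psi:\partial E\to\partial B$ that preserves the restrictions of $\lambda$. Its 1-homogeneous extension to $\C^2_*$ preserves $\lambda$, and maps $\C^2\setminus\frac12E$ onto $\C^2\setminus\frac12B$. Apply the second theorem with $O$ the interior of $B$. The resulting symplectomorphism maps $\C^2\setminus O$ onto the complement of the interior of $E$, and hence $B$ onto $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:A}]
Symplectomorphisms of $\C^2$ preserve $\chat_k$ and act continuously on hypersurfaces, and transversality to the radial vector field is a $C^1$-open condition. Therefore, if a symplectomorphism of $\C^2$ maps one smooth star-shaped domain onto another, either both are local maximizers of $\chat_k$ or neither is.

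Assume that $\psi:B\to E$ is a symplectomorphism onto a rational ellipsoid with $k\in K(E)$. By the usual rescaling argument, $\psi$ extends to a symplectomorphism of $\C^2$. Indeed, the symplectic embeddings $\psi_t(z):=(\psi(tz)-\psi(0))/t$ of $B$ form a smooth isotopy from the linear map $d\psi(0)$ to $\psi-\psi(0)$. The sets $\psi_t(B)$ are contractible, so the isotopy is generated by a time-dependent Hamiltonian, and it suffices to extend the latter to a compactly supported one. By Theorem~\ref{mt:B}, $E$ is a local maximizer of $\chat_k$, and hence so is $B$.

Conversely, let $B$ be a local maximizer of $\chat_k$. By Lemmas~\ref{l:periodic} and~\ref{l:ellipsoid}, a symplectomorphism of $\C^2$ maps $B$ onto an ellipsoid $E=E(a_1,a_2)$, which is then a local maximizer too. Lemma~\ref{l:periodic}, applied to $E$, shows that $c_k(E)=r_1a_1=r_2a_2$ for some integers $r_1,r_2\geq1$. So $E$ is rational, and $k$ is either $r_1+r_2-1$ or $r_1+r_2$. In the second case, a small decrease of $a_1$ would reduce the volume while keeping $c_k=r_2a_2$, against the maximality of $E$. Hence $k=r_1+r_2-1$, which belongs to $K(E)$ by \eqref{e:K}.
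\end{proof}

\end{document}
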